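\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\pa{\partial}
\def\sL{\mathsf{L}}
\def\sT{\mathsf{T}}
\def\sU{\mathsf{U}}
\def\cH{{\cal H}}
\def\cO{{\cal O}}
\def\cA{{\cal A}}
\def\cD{{\cal D}}
\def\dd{\mathrm{d}}
\def\tr{\mathrm{tr}\,}
\def\Lie{\mbox{\pounds}}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\LARGE\bf The 3-Space Approach to GR with Arbitrary Kinetic Terms\\[4pt]
and Arbitrarily Many Spatial Derivatives}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Take a reparametrization-invariant, best-matched action for a 3-metric. Let its Lagrangian be any
smooth function of the velocities at a point and of finitely many spatial derivatives of the
metric, with just one primary constraint per space point. I prove that if this constraint
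propagates for every lapse, then, up to a term which does not affect the field equations, the action
is either the Baierlein--Sharp--Wheeler action of General Relativity (GR), with any cosmological
constant and either signature, or is ultralocal. Neither a quadratic kinetic term nor a
constraint algebra is assumed. This solves the Lin--Mukohyama self-consistency condition for all
time-independent minimally modified gravities whose lapse can be eliminated.

With arbitrary tensor matter, arbitrarily coupled, I show that the same hypotheses force the
bracket of two Hamiltonian constraints to take the Dirac form, up to one scalar factor. That factor
vanishes unless the matter is invariant under spatial rotations. Thus, within this class of actions,
vector fields can be coupled to GR only at the price of further constraints.
\end{abstract}

\section{Introduction: Relational Principles and Simplicities}

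Wheeler \cite{Wheeler} asked whether the Hamiltonian constraint of GR follows from first
principles. The 3-space approach (TSA) of Barbour, Foster and \'O Murchadha \cite{BFO} gives an answer
which does not presuppose spacetime. In the formulation of Anderson \cite{A04}, whose terminology I
adopt, temporal and spatial relationalism are implemented as follows.

\stmt{RI[TR]}: the action is reparametrization-invariant, its Lagrangian density being homogeneous
of degree 1 in the velocities.

\stmt{AF[GSR]}: the action is written in an arbitrary frame for the 3-diffeomorphisms, so that all
velocities are best matched.

\medskip
One then asks which such actions propagate their constraints. For the ansatz of \cite{A04,AM}, the
answers are GR, strong gravity, a Galilean limit, and theories with a privileged slicing. However,
that ansatz already looks much like GR, because it obeys what Anderson calls {\it simplicities}.
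The Lagrangian is the square root of a product. One factor is quadratic in the velocities and free
of curvature. The other has at most two derivatives, apart from a few higher potentials tested one
by one. Matter is added on without disturbing any of this.

Other uniqueness results each keep some comparable assumption. Hojman, Kucha\v{r} and Teitelboim
\cite{HKT} and Kucha\v{r} \cite{K74} allow a power series in the momenta or velocities, but postulate
the Dirac algebra. Cuttell and Sakellariadou \cite{CS} postulate a deformation of that algebra.
Farkas and Martinec \cite{FM} do without the algebra and allow a general potential, but their kinetic
term is quadratic and free of curvature. Gomes and Shyam \cite{GS} add derivative corrections to the
kinetic term of GR, which stays quadratic. Arruga, Ben Achour and Noui \cite{ABN} allow an arbitrary
function of $\tr p$ and $\tr p^2$, but fix the potential to be $R$.

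Lin and Mukohyama \cite{LM} drop all of these restrictions together. They derive the resulting
consistency condition and find particular solutions (see also \cite{MN}). Carballo-Rubio, Di Filippo
and Liberati \cite{CDL} give perturbative evidence that a family of those solutions is vacuum GR in
disguise. As far as I know, the condition has not been solved in general.

Here I solve it for every regular Lagrangian. The quadratic kinetic term, the DeWitt supermetric,
the potential $\sigma R+\Lambda$ and the Dirac form of the bracket all come out as consequences. Two
ideas are borrowed: the use of constraint propagation to select theories \cite{Dirac,BFO}, and
Kucha\v{r}'s observation \cite{K74} that closure is easier to study in velocities than in momenta.

Sec 2 gives the ansatz and the two theorems. In Sec 3 I exclude derivatives above the second, and in
Sec 4 I derive the bracket, in both cases with arbitrary tensor matter. Sec 5 classifies the vacuum
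theories. Sec 6 gives applications, and I conclude in Sec 7. Two pieces of linear algebra are
proved in Apps A and B.

\section{The General 3-Space Ansatz}

\subsection{Postulates and Constraints}

Let $q=(h_{ij},\Psi)$ consist of a Riemannian 3-metric and a finite, possibly empty, list of real
tensor fields. Let $E$ be the space of their components at a point, and let $\circ$ denote
summation over these components. The best-matched velocity is $v=\dot q-\Lie_{\dot s}q$. I write $J$ for
$q$ together with its spatial derivatives up to a finite order, taken large enough for every
expression that appears. The trial action is
\be
\mathsf{I}=\int\dd\lambda\int\dd^3x\;\sL(v,J) . \label{action}
\ee
By {\bf RI[TR]}, $\sL(cv,J)=c\,\sL(v,J)$ for $c>0$. By {\bf AF[GSR]}, $\sL$ is a scalar density under
orientation-preserving changes of coordinates. Neither parity nor time reversal is imposed. Put
$$
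p=\frac{\pa\sL}{\pa v} , \qquad g=\frac{\pa^2\sL}{\pa v\,\pa v} , \qquad\mbox{so that}\qquad
v\circ p=\sL , \quad gv=0 .
$$

\stmt{Regularity}: $\sL$ is smooth on a connected open set $\cD$ of values of $(v,J)$, invariant
under rescalings of $v$ and under these coordinate changes. On $\cD$ the metric velocity $v_{ij}$ is
nonzero and the kernel of $g$ is exactly $\mathbb{R}v$.

\medskip
Thus the momenta locally fill a hypersurface $\cH(p,J)=0$: there is one primary constraint per space
point. For the ansatz of \cite{A04} this is the invertibility of the supermetric. A domain $\cD$ is
needed because even the Baierlein--Sharp--Wheeler (BSW) square root \cite{BSW} is not smooth
everywhere.

Variation of the frame gives the momentum constraint $\cH_i=0$, where
$\int\eta^i\cH_i=\int p\circ\Lie_\eta q$. In vacuum $\cH_i=-2D_jp^j{}_i$. Let $t(\xi,\eta)\in E$ be the
principal symbol of $\eta\mapsto\Lie_\eta q$ at the covector $\xi$. Its metric part is
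$\xi_i\eta_j+\xi_j\eta_i$. With $e_a$ the coordinate covectors,
\be
\eta^i\cH_i=-t(e_a,\eta)\circ g\,\pa_av+\mbox{terms without derivatives of }v . \label{mom}
\ee

\subsection{The Consistency Condition}

For a local expression $F(v,J)$, let $F'[\gamma]$ be its first variation under
$q\to q+\epsilon\gamma$ at fixed $v$. A dagger denotes the formal adjoint. Define operators on
functions $u$ by
\be
\cO_vu=\sL'[uv] , \qquad \Delta_v=\cO_v-\cO_v^\dagger .
\ee
The Euler--Lagrange equations are $g(\dot v-\Lie_{\dot s}v)+p'[v]=\sL'^\dagger1$. Contract them with $v$.
Since $gv=0$ and $v\circ p'[\gamma]=\sL'[\gamma]$, the accelerations drop out and $\Delta_v1=0$ remains.
This is the condition that $\cH$ propagate.

A change of lapse $v\to uv$, $u>0$, leaves $p$ and the constraints unchanged, and turns this
condition into $u\Delta_vu=0$. So it is a lapse-fixing equation unless $\Delta_v$ vanishes. The
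absence of a privileged slicing is therefore expressed by the following postulate.

\stmt{Free Lapse (FL)}: if $q$ and $v$ are smooth fields with values in $\cD$, and $\cH_i$ vanishes
with all its derivatives at a point, then the coefficients of $\Delta_v$ vanish at that point.

\medskip
To see the Hamiltonian meaning, take $v=\pa\cH/\pa p$. Varying the identity $\cH(p(v,J),J)=0$ shows that the
variation of $\cH$ at fixed $p$ is $-\sL'$. Hence, on $\cH=0$,
\be
\{\cH[u_1],\cH[u_2]\}=\int\dd^3x\;u_2\Delta_vu_1 . \label{PB}
\ee
So {\bf FL} holds whenever $\{\cH(x),\cH[u]\}$ is a local combination of $\cH$, $\cH_i$ and their
derivatives, whatever the structure functions. It is the local form of condition (2.28) of \cite{LM}.

\subsection{Results}

Both theorems concern regular actions (\ref{action}).

\stmt{Theorem 1 (any tensor matter).} {\sl {\bf FL} holds if and only if there is a smooth scalar
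$C(v,J)$, homogeneous of degree 2 in $v$, such that
\be
\Delta_v=2V^a\pa_a+(\pa_aV^a) , \qquad V^a=-C\,h^{ab}\cH_b . \label{master}
\ee
In that case, on $\cH=0$,
\be
\{\cH[u_1],\cH[u_2]\}=\int\dd^3x\;C\,h^{ab}\cH_a\,(u_1\pa_bu_2-u_2\pa_bu_1) . \label{dirac}
\ee
Moreover $C=0$ wherever the value of $\Psi$ is not invariant under all rotations of the tangent space.}

\medskip
In vacuum, call $P^{ij}(J)v_{ij}$ a {\it null term} if $P^{ij}$ is a tensor density with
$D_jP^{ij}=0$ and $P'=P'^\dagger$. The second equation is the Helmholtz condition \cite{Olver}. A null
term shifts $p$ by $P$, and contributes nothing to the momentum constraint or to the Euler--Lagrange
equations. Examples are the $\lambda$-derivatives of the volume, of $\int\sqrt h\,R$ and of the
Chern--Simons functional. This freedom is familiar from \cite{HKT,K74}. Write
$$
\sT(v)=v^{ij}v_{ij}-(\tr v)^2 .
$$

\stmt{Theorem 2 (vacuum).} {\sl If there is no matter, {\bf FL} holds if and only if one of the
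following does.

\smallskip\noindent
{\rm (I)} There are constants $\sigma\neq0$ and $\Lambda$, and a sign, such that near every point of $\cD$
\be
\sL=\pm\sqrt h\,\sqrt{(\sigma R+\Lambda)\,\sT(v)}+\mbox{a null term} . \label{BSW}
\ee
{\rm (II)} Near every point of $\cD$, $\sL$ is the sum of a null term and a scalar density which
depends only on $v_{ij}$ and the undifferentiated metric.}

\medskip
Case (I) is GR, Lorentzian for $\sigma>0$ and Euclidean for $\sigma<0$. Case (II) is strong, or
Carrollian, gravity \cite{Strong} with an arbitrary kinetic function.

Until Sec 5.4 I assume {\bf FL} and derive its consequences.

\section{Exclusion of Higher Derivatives}

\subsection{Solving the Momentum Constraint}

At a point of $\cD$, identify vectors and covectors by means of $h_{ij}$, and define
$$
W(\xi)=\{w\in E : w\circ g\,t(\xi,\eta)=0\mbox{ for all }\eta\} .
$$
By (\ref{mom}), adding $\xi_aw$ to $\pa_av$ leaves $\cH_i$ unchanged if $w\in W(\xi)$. The following is
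proved in App A. In it, $\pa_\xi$ differentiates along $\xi$ in the variable $\zeta\in\mathbb{R}^3$, and $\pa_w$
differentiates along $w$ in the variable $z\in E$.

\stmt{Lemma 1.} {\sl {\rm (a)} For a suitable orthonormal basis $e_a$, the map $\eta\mapsto g\,t(e_1,\eta)$ is
injective.

\smallskip\noindent
{\rm (b)} Let $\beta(\zeta)$ be an $E$-valued homogeneous polynomial of degree $r\geq2$, with
$w\circ\pa_\xi\beta=0$ whenever $w\in W(\xi)$. If $r\geq3$ then $\beta=0$. If $r=2$ then there is a number
$C$ such that
\be
\beta(\zeta)=C\,g\,t(\zeta,\zeta) , \qquad C\,[\,t(\xi,\eta)-t(\eta,\xi)\,]=0\ \mbox{ for all }\xi,\eta . \label{betaC}
\ee
{\rm (c)} Let $F(\zeta,z)$ be a polynomial, homogeneous of degree $r\geq3$ in $\zeta$ and of degree $m$ in
$z$, with $1\leq m<r$. If every product of $m$ operators of the form $\pa_\xi\pa_w$, $w\in W(\xi)$,
annihilates $F$, then $F=0$.}

\medskip
Fix a smooth $q$ near $x=0$. By (a), in suitable linear coordinates $\cH_i=0$ can be solved for the
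$x^1$-derivatives of three components of $v$. Prescribe the Taylor series of these three on $x^1=0$,
and the full Taylor series of the others. The Cauchy--Kovalevskaya recursion then gives a unique
formal solution. By Borel's lemma this is the Taylor series of a smooth field, to which {\bf FL}
applies. There are two consequences.

\stmt{S1}: any values of $v$ and $\pa_av$ which obey $\cH_i=0$ at a point extend to a formal solution.

\stmt{S2}: put $x=\epsilon y$ and multiply the constraint by $\epsilon$. At $\epsilon=0$ one obtains the
{\it frozen constraint} $t(e_a,\eta)\circ g\,\pa v/\pa y^a=0$, in which $J$ keeps its value at the origin.
For fixed data in $y$, each Taylor coefficient given by the recursion is continuous in $\epsilon$. So every
formal solution of the frozen constraint is a coefficientwise limit of rescaled formal solutions of
the true one. {\bf S1} holds for the frozen constraint too.

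\subsection{The Highest-Order Term}

Work in a neighbourhood ${\cal V}\times{\cal B}\subset\cD$, where ${\cal V}$ is a convex cone of velocities
and ${\cal B}$ is a ball of values of $J$.

\stmt{Lemma 2.} {\sl Consider an operator
\be
u\mapsto\sum_{n\leq r}\alpha^{a_1\dots a_n}(v,J)\circ\pa_{a_1}\cdots\pa_{a_n}(uv) , \label{op}
\ee
with coefficients symmetric in the $a_i$ and homogeneous of degree 1 in $v$. Suppose that it is
self-adjoint on formal solutions of $\cH_i=0$, and that $r\geq3$. Then
$\alpha(\zeta)=\alpha^{a_1\dots a_r}\zeta_{a_1}\cdots\zeta_{a_r}$ has the form $\cA(\zeta,J)v$, with
$\cA^{\rm T}=(-1)^r\cA$.}

\medskip\noindent{\it Proof.} Rescale as in {\bf S2}, multiply the operator by $\epsilon^r$ and let
$\epsilon\to0$. Only the term $n=r$ survives, with $J$ frozen. It is thus self-adjoint on formal
solutions of the frozen constraint. In this proof $\alpha^{a_1\dots a_m}$ denotes the top
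coefficient with its other $r-m$ indices contracted with a constant $\zeta$. Comparing the
coefficients of the $(r-m)$th derivatives of $u$ in the operator and in its adjoint gives
\be
\alpha^{a_1\dots a_m}\circ\pa_{a_1}\cdots\pa_{a_m}v
=(-1)^r\,v\circ\pa_{a_1}\cdots\pa_{a_m}\alpha^{a_1\dots a_m} , \qquad 0\leq m\leq r . \label{Fm}
\ee
Let $\cA=\pa\alpha/\pa v$, so that $\cA v=\alpha$. By {\bf S1} the admissible values of $\pa_av$ form a
linear space, which contains $\xi_aw$ for all $w\in W(\xi)$.

{\it Odd $r$.} The case $m=0$ says that $\alpha\circ v=0$ identically. Subtracting the case $m=2$ from
$\pa_a\pa_b(\alpha^{ab}\circ v)=0$ leaves $(\cA^{ab}\pa_av)\circ\pa_bv=0$. By polarization,
$F=z\circ\cA(\zeta)z$ satisfies the hypothesis of Lemma 1(c) with $m=2$. So $\cA$ is antisymmetric at
every $v$. The three-index array $\pa\cA/\pa v$ is then antisymmetric in its first two indices and
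symmetric in its last two, so it vanishes.

{\it Even $r$.} The case $m=1$ says that $\beta=\alpha-\cA^{\rm T}v$ satisfies the hypothesis of Lemma 1(b).
So $\beta=0$. This means that $\alpha=\pa\chi/\pa v$ for $\chi=\frac12\alpha\circ v$, so $\cA$ is symmetric. It
also means that $\alpha^{abc}\circ\pa_cv=v\circ\pa_c\alpha^{abc}$ for every field $v$. Apply $\pa_a\pa_b$ to this
identity and subtract the case $m=3$. What remains is
$$
0=\pa_a\pa_b\alpha^{abc}\circ\pa_cv-\pa_a\alpha^{abc}\circ\pa_b\pa_cv=\chi_3^{abc}(\pa_av,\pa_bv,\pa_cv) ,
$$
where $\chi_3$ is the third $v$-derivative of $\chi$. The second derivatives of $v$ have cancelled
because $\cA$ is symmetric. As $r\geq4$, polarization and Lemma 1(c) with $m=3$ give $\chi_3=0$.
So $\cA$ is independent of $v$. \hfill$\square$

\subsection{Reduction to Second Order}

Choose $v_0\in{\cal V}$ and split
\be
\sL=\sL_0+P\circ v , \qquad P(J)=p(v_0,J) , \qquad \Omega=P'-P'^\dagger . \label{split}
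\ee
Both $\sL_0$ and $\pa\sL_0/\pa v$ vanish at $v_0$ for all $J$. This split need not be covariant. The
operator
\be
u\mapsto\sL_0'[uv]+\tfrac12\,v\circ\Omega[uv] \label{Otilde}
\ee
differs from $\cO_v$ by the self-adjoint operator $u\mapsto\frac12v\circ(P'+P'^\dagger)[uv]$. So it has the
same $\Delta_v$. It has the form (\ref{op}), with
\be
\alpha^{a_1\dots a_n}=\frac{\pa\sL_0}{\pa q_{,a_1\dots a_n}}+\tfrac12(\Omega^{a_1\dots a_n})^{\rm T}v , \label{alphan}
\ee
where the $\Omega^{a_1\dots a_n}(J)$ are the matrix coefficients of $\Omega$.

Let $r$ be the largest $n$ for which either term of (\ref{alphan}) is not identically zero, and suppose that
$r\geq3$. By Lemma 2 the matrix $\cA$ may be evaluated at $v_0$, where it is half the transposed
order-$r$ symbol of $\Omega$. Since $\Omega^\dagger=-\Omega$, this gives $\cA^{\rm T}=-(-1)^r\cA$. Lemma 2 gives the opposite
sign. Hence $\cA=0$ and both terms vanish, which is a contradiction. Thus:

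\stmt{Order bound}: $\sL_0$, and hence $g$, contain no derivatives of $q$ above the second, and
$\Omega=\Omega^{ab}\pa_a\pa_b+\Omega^a\pa_a+\Omega^0$.

\medskip
No bound has been placed on $P$ itself, since null terms exist at arbitrarily high order.

\section{Emergence of the Dirac Algebra}

For an operator (\ref{op}) with $r=2$, direct calculation gives $\Delta_v=2V^a\pa_a+(\pa_aV^a)$, with
\be
V^a=\alpha^{ab}\circ\pa_bv-v\circ\pa_b\alpha^{ab}+\alpha^a\circ v . \label{V}
\ee
Derivatives of $v$ enter $V^a$ only through $\beta^{ab}\circ\pa_bv$, where
\be
\beta^{ab}=\alpha^{ab}-(\pa\alpha^{ab}/\pa v)^{\rm T}v . \label{beta}
\ee
By {\bf FL} and {\bf S1}, $V^a$ vanishes at a point whenever $\cH_i$ does. So $\xi_b\,\beta^{ab}\circ w=0$ for
$w\in W(\xi)$. Lemma 1(b) then gives (\ref{betaC}) for $\beta(\zeta)=\beta^{ab}\zeta_a\zeta_b$. The function $C(v,J)$ so
defined is smooth by Lemma 1(a), and is homogeneous of degree 2 in $v$.

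By (\ref{mom}) and (\ref{betaC}), $V^a+Ch^{ab}\cH_b$ does not depend on $\pa_bv$. It vanishes when $\pa_bv$ is
chosen to solve the constraint, so it always vanishes. This is (\ref{master}). That equation also
shows that $C$ is a scalar which does not depend on the split, so it is defined on all of $\cD$.
Equation (\ref{dirac}) follows from (\ref{PB}), and conversely (\ref{master}) implies {\bf FL}.

Finally, $t(\xi,\eta)-t(\eta,\xi)$ is the change in $q$ under an infinitesimal rotation in the plane of
$\xi$ and $\eta$. So the second equation of (\ref{betaC}) is the last assertion of Theorem 1.
\hfill$\square$

\section{Emergence of the BSW Action}

\subsection{Main Working}

Now let there be no matter, so that $E$ is the space of symmetric $3\times3$ matrices. By the order
bound and covariance, $g$ is locally a function of $v$, $h_{ij}$ and the 3-d Einstein tensor $G^{ij}$.
So is $\sL_0$, because it is determined by $g$ and by its vanishing to first order at $v_0$.

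By covariance it suffices to work with values of $J$ for which $h_{ij}=\delta_{ij}$. Write $\zeta\eta$ for the matrix
$\zeta_{(i}\eta_{j)}$, and introduce the totally symmetric product
$$
[x,y,z]=\epsilon^{ikm}\epsilon^{jln}x_{ij}\,y_{kl}\,z_{mn} .
$$
Its properties {\bf B1}--{\bf B4} are given in App B. The principal part of the variation of $G^{mn}$ is
$\frac12\epsilon^{mik}\epsilon^{njl}\pa_i\pa_j\gamma_{kl}$. So for $z,w\in E$, (\ref{alphan}) reads
$$
z_{ab}\,\alpha^{ab}\circ w=[Q,w,z]+\tfrac12\,\omega(v,w;z) , \qquad
Q=\frac12\frac{\pa\sL_0}{\pa G} , \quad \omega(w_1,w_2;z)=z_{ab}\,w_1\circ\Omega^{ab}w_2 .
$$
Here $\omega$ is antisymmetric in $w_1,w_2$ and is independent of $v$.

Hold $J$ fixed, and let $\dd$ be the exterior derivative in $v$. Equation (\ref{betaC}) says that
$\alpha^{ab}\circ\dd v-v\circ\dd\alpha^{ab}=2C\,\dd p^{ab}$. With $c=\pa C/\pa v$, its exterior derivative is
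\be
[\dd Q(w_1),w_2,z]-[\dd Q(w_2),w_1,z]+\omega(w_1,w_2;z)
=(c\circ w_1)(z\circ gw_2)-(c\circ w_2)(z\circ gw_1) . \label{key}
\ee

Spatial covariance restricts $\Omega$ further. Let $\mathsf{K}\eta=\Lie_\eta h$. Covariance of $p$ gives
$P'[\mathsf{K}\eta]=\Lie_\eta P-g(v_0,J)\Lie_\eta v_0$, which is of first order in $\eta$. Hence
$\mathsf{K}^\dagger\Omega\mathsf{K}=\mathsf{K}^\dagger(P'\mathsf{K})-(P'\mathsf{K})^\dagger\mathsf{K}$ has order at most 2. The
vanishing of its symbols of orders 4 and 3 gives
\be
\omega(\zeta\eta_1,\zeta\eta_2;\zeta\zeta)=0 , \qquad\mbox{and, if }\Omega^{ab}\equiv0 , \qquad
\zeta_a\,(\zeta\eta_1)\circ\Omega^a(\zeta\eta_2)=0 . \label{gauge}
\ee
The same holds for any tensor density $P(J)$ whose $\Omega$ has order at most 2, since then
$P'[\mathsf{K}\eta]=\Lie_\eta P$.

\subsection{Where $C\neq0$, the Lagrangian Is a Local Square Root}

Shrink the neighbourhood so that $C\neq0$ on it. Then $c\circ v=2C\neq0$, so
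$E=\ker\dd C\oplus\mathbb{R}v$. In particular:

\smallskip\noindent
$(\ast)$ a function of degree 0 in $v$ whose differential vanishes on $\ker\dd C$ is independent of $v$.

\medskip\noindent{\it The form of the Hessian.} In (\ref{key}) put $z=w_1=\zeta\zeta$ and $w_2=\zeta\eta$. The left side
vanishes by {\bf B1} and (\ref{gauge}). For the polynomials $a(\zeta)=c\circ\zeta\zeta$ and
$b(\zeta)=\zeta\zeta\circ g(\zeta\zeta)$, the right side gives $a\,\pa_\eta b=2b\,\pa_\eta a$. Hence $b=y\,a^2$ with $y$
independent of $\zeta$. By {\bf B2} there is a unique matrix $Z(v,J)$ such that
\be
g=y\,c\otimes c+[Z,\cdot,\cdot] . \label{gZ}
\ee
As $g$ has rank 5, {\bf B3} shows that $y\neq0$. The quartic $b=ya^2$ determines $y\,c\otimes c$, so $Z$ is
determined by $g$. It has degree $-1$ in $v$. From $gv=0$,
\be
[Z,v,\cdot]=-2yC\,c , \qquad \ell\equiv[Z,v,v]=-4yC^2\neq0 , \qquad
g=[Z,\cdot,\cdot]-\frac{[Z,v,\cdot]\otimes[Z,v,\cdot]}{\ell} . \label{ell}
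\ee
The kernel of $[Z,\cdot,\cdot]$ lies in that of $g$ and does not contain $v$. So $[Z,\cdot,\cdot]$ is nondegenerate.

\medskip\noindent{\it The dependence on $v$.} Substitute (\ref{gZ}) into (\ref{key}). The terms in $y$ cancel, and
the linear map $\Phi=\dd Q-Z\,\dd C$ is found to obey
$$
[\Phi w_1,w_2,z]-[\Phi w_2,w_1,z]=-\omega(w_1,w_2;z) .
$$
The right side is independent of $v$. So {\bf B4}, applied to $\Phi(v)-\Phi(v_0)$, gives
\be
\dd Q=Z\,\dd C+\Phi(v_0)\,\dd v+\mu\,\dd v , \qquad\mbox{whence}\qquad \dd Z\wedge\dd C+\dd\mu\wedge\dd v=0 , \label{dQ}
\ee
for a function $\mu$ of degree 0. For $w_1,w_2\in\ker\dd C$ the last equation reads
$\dd\mu(w_1)w_2=\dd\mu(w_2)w_1$. So $\dd\mu$ vanishes on $\ker\dd C$, and $\mu=\mu(v_0)=0$ by $(\ast)$. Then
$\dd Z\wedge\dd C=0$, so $\dd Z$ vanishes on $\ker\dd C$. By the first equation of (\ref{ell}), so does $\dd\ell$.

By $(\ast)$, $X=\ell Z$ and $\kappa=C/\ell^2$ are therefore independent of $v$. Consequently
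\be
\ell^2=[X,v,v] , \qquad g=\frac{\pa^2\ell}{\pa v\,\pa v} , \qquad Q=2\kappa\,\ell\,X+\Phi(v_0)v . \label{root}
\ee
The second of these is the last equation of (\ref{ell}), and the third is the homogeneous integral of (\ref{dQ}). So, up to a term linear in $v$, the
Lagrangian is the square root of a nondegenerate quadratic form. Such a square root is not a rational
function of $v$. In an identity ``polynomial $=\ell\,\times$ polynomial'', both sides must therefore vanish.

\medskip\noindent{\it The dependence on curvature.} Being determined by $g$, $X$ is a rotation-covariant function
of $G$. Vary $G$. As $\sL_0-\ell$ is linear in $v$, $Q\circ\delta G$ equals $[\delta X,v,v]/4\ell$ plus a linear term.
Comparison with (\ref{root}) shows that $[\delta X,v,v]-8\kappa(X\circ\delta G)\,\ell^2$ is $\ell$ times a linear
function, so it vanishes. By {\bf B2},
\be
\delta X=8\kappa\,(X\circ\delta G)\,X . \label{dX}
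\ee
Thus the direction of $X$ does not depend on $G$. A small rotation of $G$ rotates $X$, and so
preserves its norm as well as its direction. Hence $X$ is rotation-invariant: $X_{ij}=-f\delta_{ij}$ with $f\neq0$. Since
$\tr G=-R/2$, (\ref{dX}) becomes $\delta f=4\kappa f^2\,\delta R$. So $f$ is a function of $R$ alone, with
$f_R=4\kappa f^2\neq0$. Restoring a general $h_{ij}$ and using {\bf B1},
\be
\sL=\sqrt h\,\ell+P\circ v , \qquad \ell=\pm\sqrt{f(R)\,\sT(v)} , \qquad C=f_RN^2 , \qquad 2N\equiv\ell/f . \label{fR}
\ee
The $P$ defined by (\ref{fR}) is a tensor density. It differs from that of (\ref{split}) by an expression with at most
two derivatives of the metric, so its $\Omega$ still has order at most 2.

\subsection{The Potential and the Linear Term}

Use (\ref{Otilde}) with the split (\ref{fR}). The momentum due to $\sqrt h\,\ell$ is
$p_0^{ab}=\sqrt h\,(v^{ab}-h^{ab}\tr v)/2N$. Up to terms without derivatives of $\gamma$,
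$R'[\gamma]=D^aD^b\gamma_{ab}-D^2\tr\gamma$. So the first term of (\ref{Otilde}) is
$f_RN\,D_aD_b(2Nu\,p_0^{ab})$ plus a multiple of $u$. It contributes
\be
V_0^a=2N^2\left(f_R\,D_bp_0^{ab}-p_0^{ab}\,\pa_bf_R\right) \label{V0}
\ee
to $V^a$. Let $V^a_\Omega$ be the contribution of the second term. Theorem 1 says that
$V_0^a+V_\Omega^a=2f_RN^2D_b(p_0^{ab}+P^{ab})$, that is,
\be
V^a_\Omega-2N^2f_{RR}\,p_0^{ab}\pa_bR=2N^2f_R\,D_bP^{ab} . \label{rest}
\ee

By (\ref{V}), the only term of (\ref{rest}) with a derivative of $v$ is $v\circ\Omega^{ab}\pa_bv$. So
$\Omega^{ab}=0$. Then $\Omega^a$ is symmetric and $V^a_\Omega=\frac12v\circ\Omega^av$. Now $N^2=\sT/4f$ is a polynomial in
$v$, while $N^2p_0$ is $\ell$ times a polynomial. So (\ref{rest}) separates into
$$
f_{RR}\,\pa_bR=0 , \qquad v\circ\Omega^av=\frac{f_R}{f}\,\sT(v)\,D_bP^{ab} .
$$
Since $\pa_bR\neq0$ for a dense set of $J$, the first equation gives $f=\sigma R+\Lambda$, with $\sigma\neq0$.
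The second is polynomial in $v$, so it holds for all $v\in E$. Put $v=\zeta\eta$ and contract with $\zeta_a$. The
left side vanishes by (\ref{gauge}), whereas $\sT(\zeta\eta)=\frac12|\zeta\times\eta|^2$ by {\bf B1}. Hence
$D_bP^{ab}=0$, and then $\Omega^a=0$.

This leaves $\Omega^0$, which does not appear in $\Delta_v$. It is removed by covariance.

\stmt{Lemma 3.} {\sl If $P^{ij}(J)$ is a tensor density and $\Omega=P'-P'^\dagger$ has order 0, then
$P\circ v$ is a null term.}

\medskip\noindent{\it Proof.} Let $Y_i=-2D_jP^j{}_i$, so that $\int P\circ\Lie_\eta h=\int\eta^iY_i$ for $\eta$ of small compact
support. Vary the metric, and use $\int P\circ\Lie_\eta\gamma=-\int\gamma\circ\Lie_\eta P=-\int\gamma\circ P'[\Lie_\eta h]$. The
result is
$$
\int(\Lie_\eta h)\circ\Omega[\gamma]=\int\eta^iY_i'[\gamma] , \qquad\mbox{i.e.}\qquad Y_i'[\gamma]=-2D_j(\Omega^0\gamma)^j{}_i .
$$
So $Y_i$ contains at most first derivatives of the metric. These are unchanged at the origin by
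rotations of normal coordinates. Hence $Y_i$ is rotation-invariant, and so is zero. Then
$D_j(\Omega^0\gamma)^{ij}=0$ for all $\gamma$, which forces $\Omega^0=0$. \hfill$\square$

\medskip
Thus (\ref{BSW}) holds near each point at which $C\neq0$, and there $C=\sigma N^2$.

\subsection{The Two Cases Cannot Be Joined, and $C=0$ Is Strong Gravity}

The quantities $\sigma$, $\Lambda$ and the sign are determined by $g$ and are locally constant. So they are
constant on each component $\cD_1$ of the open set $\{C\neq0\}$. On $\cD_1$, the expression for $p_0$ shows that
$2Ng/\sqrt h$ differs from the nondegenerate form $\sT$ by a form of rank 1. Suppose that $\cD_1$ had a
boundary point in $\cD$. On approaching it, $C\to0$ and hence $N\to0$, while $g$ stays bounded. Then $\sT$
would be a limit of forms of rank 1, which is impossible. As $\cD$ is connected, either $\cD_1=\cD$, which is
case (I), or $C\equiv0$.

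Let $C\equiv0$. The right side of (\ref{key}) vanishes, and {\bf B4} gives $\dd Q=\Phi_0\,\dd v+\mu\,\dd v$ with
$\Phi_0$ independent of $v$. Then $\dd\mu\wedge\dd v=0$, so $\mu$ is independent of $v$ too, and $Q$ is linear in $v$.
Therefore $\pa g/\pa G=0$, and $g$ depends only on $v$ and $h_{ij}$.

It remains to integrate $g$ covariantly. Fix $J_0$ with $h_{ij}=\delta_{ij}$, and put $F(v)=\sL(v,J_0)$. For an
infinitesimal rotation $\rho$ of $v$, the function $\rho F$ has zero Hessian, and so is linear. Thus
$\rho\mapsto\rho F$ is a 1-cocycle of $\mathfrak{so}(3)$ with values in the linear functions on $E$. Whitehead's
lemma \cite{Jacobson} states that every 1-cocycle of a semisimple Lie algebra in characteristic 0, with values in a finite-dimensional
module, is a coboundary. So $F$ becomes rotation-invariant on subtracting a linear function. It then
defines a scalar density $\sL_{\rm S}(v,h)$ with Hessian $g$.

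So $\sL=\sL_{\rm S}+P\circ v$ with $P$ a tensor density, and as before its $\Omega$ has order at most 2. Now $\sL_{\rm S}$
does not contribute to $\Delta_v$, so $V^a_\Omega=0$. As in Sec 5.3 this gives $\Omega^{ab}=0$ and then $\Omega^a=0$.
Lemma 3 completes case (II).

Conversely, null terms change neither $\Delta_v$ nor $\cH_i$. In case (I), (\ref{V0}) is
$-\sigma N^2h^{ab}\cH_b$. In case (II), $\Delta_v=0$. So {\bf FL} holds in both cases, and Theorem 2 is proved.
\hfill$\square$

\section{Interpretation and Examples}

\subsection{Example 1: Minimally Modified Gravity}

Lin and Mukohyama \cite{LM} consider Lagrangians $\sqrt h\,NF(K,J)$, in which $N$ is an independent lapse,
$K_{ij}=v_{ij}/2N$, and the Hessian $F_{KK}$ is invertible. Suppose that $F$ has no explicit time
dependence. The equation for $N$ is $F-K\circ F_K=0$. It can be solved for $N$ wherever
\be
K\circ F_{KK}K\neq0 . \label{elim}
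\ee
Eliminating $N$ gives an action (\ref{action}) with $p=\frac12\sqrt h\,F_K$. The differential of
$v\mapsto v/2N(v)$ has kernel $\mathbb{R}v$, so this action is regular. Their self-consistency condition, read
locally, is {\bf FL}.

Theorem 2 now applies on each connected branch of the constraint on which (\ref{elim}) holds. {\sl There,
every such vacuum theory is GR or is ultralocal, up to a canonical shift of the momentum and a
rescaling of the lapse.} This establishes the equivalence suggested in \cite{CDL}
without perturbation theory, and for arbitrary dependence on $K_{ij}$, $R_{ij}$ and the derivatives of $R_{ij}$.

The same theorem shows that the sign of $C$ is constant on $\cD$. So a regular vacuum theory cannot
change signature, and any other variation of $C$ can be absorbed into the normalization of $\cH$. The
freedom to deform the constraint which is present in spherical symmetry \cite{ABN,ZC} is absent
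from this class of full theories.

\subsection{Example 2: Scalar Fields and the Shared Null Cone}

The shared null cone of \cite{BFO,A04} was derived for matter potentials with at most first
derivatives. For scalars $\phi^A$, that assumption can be dropped. Take
$$
\sL=\sqrt h\,\sqrt{\sU}\,\sqrt{v\circ{\cal G}v} , \qquad v\circ{\cal G}v=\sT(v)+M_{AB}(\phi)\,v^Av^B ,
$$
with $M_{AB}$ invertible and $\sU(J)$ any scalar, of any order, mixing curvature and matter in any way.
Put $2N=\sqrt{v\circ{\cal G}v/\sU}$, and assume {\bf FL}.

By the order bound on $g$, $\sU$ has at most second derivatives. Let $s(\zeta)$ be the second-order symbol
of $\sU'$. Equation (\ref{beta}) gives $\beta(\zeta)=2N^2g\,{\cal G}^{-1}s(\zeta)$. By (\ref{betaC}),
$2N^2{\cal G}^{-1}s(\zeta)-C\,t(\zeta,\zeta)$ is then a multiple of $v$. It also lies in a plane which does not depend
on $v$. So it vanishes for generic $v$, and hence for all $v$.

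Thus $\sigma=C/N^2$ is independent of $v$, and $s$ is $\sigma$ times the symbol of $R'$. In other words, second
derivatives enter $\sU$ only through $R$, and $\sigma=\pa\sU/\pa R$. Calculating as for (\ref{V0}), equation
(\ref{master}) reduces to
$$
(v^{ab}-h^{ab}\tr v)\,\pa_b\sigma=v^A\left(\frac{\pa\sU}{\pa\phi^A_{,a}}+\frac\sigma2M_{AB}D^a\phi^B\right) .
$$
The two sides involve independent velocities, so each vanishes. Locally, therefore, $\sigma$ is constant and
$$
\sU=\sigma\left(R-\tfrac14M_{AB}\,D_a\phi^AD^a\phi^B\right)+\Lambda(\phi) .
$$
For $\sigma>0$ this is a minimally coupled sigma model, whose null cone is that of gravity.

\subsection{Example 3: Vector Fields Require Further Constraints}

Let $\Psi$ include a vector, a 1-form, or any other species on which rotations act nontrivially. Its
non-invariant values are dense, so Theorem 1 gives $C\equiv0$ and hence the Carrollian bracket. In
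\cite{BFO,A04}, a Gauss constraint was found to be forced on a 1-form with a particular ansatz. Theorem 1 shows that no choice of kinetic term, potential or derivative coupling in
(\ref{action}) avoids the need for some further constraint, if the bracket is to be that of GR. It does not say
which constraint that is. Nor does it imply the Principle of Equivalence, for which see \cite{A07}.

\section{Conclusion}

For regular actions of the form (\ref{action}), relationalism and a free lapse leave only GR and strong
gravity in vacuum. The simplicity postulates on the form of the kinetic term and on the number of
spatial derivatives are redundant. The Dirac form of the bracket, which is the starting point of
\cite{HKT,K74}, follows from the same premises up to a scalar factor, in the presence of any tensor matter.

The remaining hypotheses limit the result in three ways.

First, $\sL$ is local and contains no spatial derivatives of the velocities. So I do not cover the nonlocal
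potentials allowed in \cite{FM}, or the differentiated momenta allowed in \cite{GS}. With differentiated
velocities, uniqueness could hold only up to field redefinitions. To see this, let $B^i{}_j$ be the Cotton--York
tensor. Where it is nonzero, $I=(\tr B^3)^2/(\tr B^2)^3$ is conformally invariant. So $h_{ij}\mapsto e^Ih_{ij}$
has a local inverse, and it takes the BSW action to an equivalent one outside the class (\ref{action}).

Second, {\bf Regularity} and {\bf FL} exclude the Galilean limit, the privileged-slicing theories of
\cite{A04}, and matter with constraints of its own, such as gauge fields and fermions.

Third, Theorem 2 is specific to three spatial dimensions. In more dimensions the Lovelock theories
\cite{TZ} must be admitted too. I do not know whether they are the only additions.

\section*{Appendix A: Proof of Lemma 1}

Since $v_{ij}\neq0$, there is an orthonormal basis $e_a$ in which $v_{11}$, $v_{22}$ and $v_{33}$ are all nonzero.
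Regard the metric part of $t(\xi,\eta)$ as the quadratic form $2(\xi\cdot x)(\eta\cdot x)$ in $x\in\mathbb{R}^3$. Then
\be
g\,[\,t(e_a,\eta_1)+t(e_b,\eta_2)\,]=0\quad\Rightarrow\quad t(e_a,\eta_1)+t(e_b,\eta_2)=0 . \label{drop}
\ee
Indeed, the bracket is a multiple of $v$, and its $cc$ metric component vanishes for $c\neq a,b$. Taking
$\eta_2=0$ proves (a).

\medskip\noindent{\it Proof of} (b). Fix $\zeta$. By the definition of $W(\xi)$, for each $\xi$ there is an $\eta_\xi$
with $\pa_\xi\beta=g\,t(\xi,\eta_\xi)$. Write $\eta_a$ for $\eta_{e_a}$. For $\xi=e_1\pm e_2$, linearity of $\pa_\xi$
in $\xi$ and (\ref{drop}) give
$$
x_1(\eta_1\cdot x)\pm x_2(\eta_2\cdot x)=(x_1\pm x_2)(\eta_\xi\cdot x) .
$$
So the linear form $(\eta_1-\eta_2)\cdot x$ is divisible by both $x_1+x_2$ and $x_1-x_2$. Hence $\eta_1=\eta_2$,
and likewise $\eta_1=\eta_3$. Thus $\pa\beta/\pa\zeta_a=g\,t(e_a,\eta)$ for a single $\eta(\zeta)$, which by (a) is a
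homogeneous polynomial of degree $r-1$.

Equality of mixed derivatives and (\ref{drop}) give
\be
t(e_a,\pa\eta/\pa\zeta_b)=t(e_b,\pa\eta/\pa\zeta_a) . \label{mixed}
\ee
By unique factorization, the metric part of this forces $\pa\eta/\pa\zeta_a=2Ce_a$, with the same $C(\zeta)$
for each $a$. Equality of the mixed derivatives of $\eta$ makes $C$ constant. So $\eta=2C\zeta$, and $C=0$ unless
$r=2$. Euler's identity and (\ref{mixed}) now give (\ref{betaC}).

\medskip\noindent{\it Proof of} (c). Use induction on $m$. The case $m=1$ is (b). For $m\geq2$ it suffices to
show that $\pa_\xi\pa_wF=0$ whenever $w\in W(\xi)$, since the case $m=1$ then applies to each $(m-1)$th
$z$-derivative of $F$.

If $r\geq4$, apply the inductive hypothesis to $\pa_\xi\pa_wF$. Otherwise $r=3$ and $m=2$, and (b) gives
$\pa_\xi\pa_wF=k(\xi,w)\;z\circ g\,t(\zeta,\zeta)$ for some number $k(\xi,w)$. For $w_1,w_2\in W(\xi)$, the symmetry of
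$\pa_{w_1}\pa_{w_2}\pa_\xi F$ gives
$$
k(\xi,w_1)\;gw_2\circ t(\zeta,\zeta)=k(\xi,w_2)\;gw_1\circ t(\zeta,\zeta) .
$$
If some $k(\xi,w_1)$ were nonzero, the quadratic forms $\zeta\mapsto gw\circ t(\zeta,\zeta)$, $w\in W(\xi)$, would all be
proportional. But the image of $g$ is the annihilator of $v$. So every purely metric $\pi^{ij}$ with
$\pi^{ij}v_{ij}=0$ and $\pi^{ij}\xi_j=0$ is $gw$ for some $w\in W(\xi)$, and its quadratic form is
$2\pi^{ij}\zeta_i\zeta_j$. These $\pi$ form a space of dimension at least $6-4=2$. Hence $k=0$. \hfill$\square$

\section*{Appendix B: The Triple Product of Symmetric Matrices}

\noindent{\bf B1}: with $n=\zeta\times\eta$,
$$
[\zeta\zeta,\zeta\eta,w]=0 , \qquad [\zeta\zeta,\eta\eta,w]=-2[\zeta\eta,\zeta\eta,w]=w_{ij}n^in^j , \qquad [\delta,v,v]=-\sT(v) .
$$
These follow directly from the definition.

\stmt{B2}: $Z\mapsto[Z,\cdot,\cdot]$ is a bijection from $E$ onto the symmetric bilinear forms $k$ on $E$ with
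$k(\zeta\zeta,\zeta\zeta)=0$ for all $\zeta$.

This is the familiar statement that a 3-d curvature tensor is equivalent to a symmetric matrix. By {\bf B1} the
map is injective and takes values in that space. The space has dimension $21-15=6$, because
every quartic in $\zeta$ arises from some symmetric bilinear form.

\stmt{B3}: $[Z,\cdot,\cdot]$ never has rank 5.

For $Z=\mbox{diag}(z_1,z_2,z_3)$, one has $[Z,w,w]=2z_1(w_{22}w_{33}-w_{23}^2)+\mbox{cyclic}$. This has rank 6, 4, 3 or 0
when $Z$ has rank 3, 2, 1 or 0 respectively.

\stmt{B4}: if a linear map $\Phi:E\to E$ obeys $[\Phi w_1,w_2,z]=[\Phi w_2,w_1,z]$ for all arguments, it is a
multiple of the identity.

Put $w_1=\zeta\zeta$ and $z=\zeta\eta$. By {\bf B1}, $[\Phi(\zeta\zeta),w_2,\zeta\eta]=0$ for all $w_2$ and $\eta$. The choice
$\eta=\zeta$ shows that the quadratic form $\Phi(\zeta\zeta)$ vanishes on the plane orthogonal to $\zeta$. So
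$\Phi(\zeta\zeta)=\zeta\eta_0$ for some $\eta_0$. The choice $\eta=\eta_0$ then gives $\zeta\times\eta_0=0$. Thus every
$\zeta\zeta$ is an eigenvector of $\Phi$. Its eigenvalue is continuous in $\zeta\neq0$ and takes finitely many values, so
it is constant. Finally, the matrices $\zeta\zeta$ span $E$.

\end{document}
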